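\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the structure formula for the wave operators
in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Schr\"odinger operators on the line we give an elementary proof of
the formula of Kellendonk and Richard, which expresses the wave
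operators through the scattering operator and the generator of
dilations, up to a compact remainder. The proof needs no prior result
of scattering theory, and it shows that the remainder is
Hilbert--Schmidt for every integrable potential with a finite first
moment. The topological form of Levinson's theorem is then deduced
without $K$-theory.
\end{abstract}

\section{Introduction}

Let $H_0=-\Delta$ and $H=H_0+V$ act in $\H:=L^2(\R)$, with $V$ real.
Kellendonk and Richard \cite{KR} discovered that the wave operator
$\Omega_-$ of this pair is tied to the scattering operator $S$ by
\begin{equation}\label{formula}
\Omega_-=1+\tfrac12\big(1-R(A)\big)(S-1)+K ,
\end{equation}
where $K$ is compact and
\begin{equation}\label{R}
R(A)=-\tanh(\pi A)-i(P_e-P_o)\cosh(\pi A)^{-1}.
\end{equation}
In \eqref{R}, $A$ generates the dilations, while $P_e$ and $P_o$
project on the even and on the odd functions. Write $V\in L^1_\rho(\R)$
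if $(1+|x|)^\rho V$ is integrable. The formula is proved in
\cite[Thm.~5]{KR} for $\rho>5/2$, and the compactness of $K$ is
conjectured there for $\rho=1$. In this article we give a short proof
which covers $\rho=1$ and bounds the Hilbert--Schmidt norm of $K$:
\begin{equation}\label{bound}
\|K\|_{\rm HS}\le \gamma e^{\gamma},\qquad
\gamma:=\int_\R|xV(x)|\,\d x .
\end{equation}

The proof rests on two observations. First, the kernel of $K$ is built
by superposing, with the weight $V(\pm y)\,\d y$, the functions
$(r,k)\mapsto k^{-1}\sin k(y-r)$ restricted to $0<r<y$. The $L^2$-norm
of such a function is exactly $\sqrt\pi\,y/2$. If one takes this norm
\emph{before} integrating over $y$, only the first moment of $V$
appears, and all energies are treated at once. Second, \eqref{formula}
need not be extracted from stationary scattering theory. Superposing
solutions of the Schr\"odinger equation produces an operator which
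visibly has the form \eqref{formula}, and this form itself shows that
the operator is $\Omega_-$.

\subsection{Levinson's theorem}

The main application of \eqref{formula} is \cite[Thm.~8]{KR}: the
operators $\Omega_\pm$ lie in a $C^*$-algebra $\E$ whose elements $F$
have a loop of matrices $q(F)$ as symbol, and
\begin{equation}\label{lev}
w\big(q(\Omega_\pm)\big)=-\Tr(P_p).
\end{equation}
Here $w$ is the winding number of the determinant and $P_p$ projects on
the span of the eigenvectors of $H$. We prove this for $\rho=1$ in
Section \ref{secindex}. Like \cite{KR}, we take from the literature the
definition of $q$ and the existence of the limits of the scattering
matrix at $0$ and $\infty$. The six-term exact sequence and the wave
operators for point interactions used in \cite{KR} are replaced by a
homotopy and a first order differential equation. Asymptotic
completeness is obtained on the way.

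\subsection{Earlier work}

The proof of \eqref{formula} in \cite{KR} quotes the representation of
$\Omega_-$ by Lippmann--Schwinger eigenfunctions and the identification
of the scattering amplitude. It finds $R(A)$ by Fourier transforming a
regularized singular kernel, and it bounds the kernel of $K$ pointwise,
at high and at low energy separately. The pointwise bound is the source
of the exponent $5/2$, which is also the one in the survey \cite{R}.

The closest later works are those of Inoue and of Weder. On the
half-line, Inoue \cite{I} obtained a Hilbert--Schmidt remainder for
$|V(x)|\le C(1+x)^{-2-\varepsilon}$, by iterating the Volterra equation
and treating the iterates as oscillatory integrals. Weder
\cite[Thm.~3.1]{W}, in a study of $L^p$-bounds for matrix potentials in
$L^1_1$, factorized the wave operators through the Hilbert transform
and Marchenko's transformation operator. Together with the classical
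estimates for the kernel of the latter, this offers another route to
compactness for $\rho=1$; indeed our Proposition \ref{propHS} amounts,
by Plancherel's theorem, to the square integrability of that kernel.
Both works start from the stationary representation of the wave
operators. We need neither this representation nor the transformation
operator.

Several of our ingredients are borrowed. Section \ref{secjost} is
classical \cite{DT}. The splitting of the eigenfunctions by means of
Jost solutions, and its use for identifying the wave operators, follow
\cite[Chap.~4]{Y} and \cite{I}. The operator $\T$ below comes from
\cite{KR}. That an invertible symbol excludes singular continuous
spectrum and infinitely many bound states was remarked in \cite{I}.

\section{Scattering on the line}\label{secjost}

From now on $V$ is real and belongs to $L^1_1(\R)$. Let $\H^n$ be the
Sobolev space of order $n$. The operator $H$ is the form sum of $H_0$
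and $V$, so that its domain is $\{u\in\H^1\mid -u''+Vu\in\H\}$. By
definition
\[
\Omega_\pm=\mathop{\rm s\text{-}lim}_{t\to\pm\infty}e^{itH}e^{-itH_0},
\qquad S=\Omega_+^*\Omega_- ;
\]
the existence of these limits will be part of the conclusion. We denote
by $X$ the position operator, put $D=-i\,\d/\d x$, and fix the sign of
$A$ by $[e^{i\tau A}f](x)=e^{\tau/2}f(e^\tau x)$.

Points of $\R$ are written $\omega r$ with $\omega=\pm$ and $r\ge0$,
and the components of a vector of $\C^2$ are also labelled by $\omega$.
With $\hat f(k)=(2\pi)^{-1/2}\int e^{-ikx}f(x)\,\d x$, the unitary map
\[
\F_0:\H\to L^2(\R_+;\C^2),\qquad [\F_0f]_\omega(k)=\hat f(\omega k),
\]
turns $H_0$ into multiplication by $k^2$. The subspace
$\D:=\F_0^*\,C_c^\infty\big((0,\infty);\C^2\big)$ is dense and is
invariant under $H_0$ and $e^{-itH_0}$.

For $k>0$ the Jost solutions are defined on $r\ge 0$ by
\begin{equation}\label{volterra}
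\theta_\omega(r,k)=e^{ikr}+\int_r^\infty\frac{\sin k(y-r)}{k}\,
V(\omega y)\,\theta_\omega(y,k)\,\d y .
\end{equation}
Since $|k^{-1}\sin k(y-r)|\le y$, the $n$-th term of the iteration
series is at most $\gamma^n/n!$. The series thus converges uniformly,
and
\begin{equation}\label{sup}
|\theta_\omega(r,k)|\le e^\gamma .
\end{equation}
By \eqref{volterra}, $\theta_\omega$ and $\partial_r\theta_\omega$ are
continuous in $(r,k)$, and $\theta_\omega$ solves
$-\theta''+V(\omega r)\theta=k^2\theta$. Moreover
\[
p_\omega(r,k):=\theta_\omega(r,k)-e^{ikr}
\]
and $\partial_rp_\omega$ tend to $0$ as $r\to\infty$. The constant
$\im(\overline{\theta_\omega}\,\partial_r\theta_\omega)$ is therefore
equal to $k$, and $\theta_\omega$, $\overline{\theta_\omega}$ are
linearly independent. Hence each solution of $-u''+Vu=k^2u$ on $\R$ has
a unique incoming amplitude $a\in\C^2$ and a unique outgoing amplitude
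$b\in\C^2$ such that
\begin{equation}\label{ab}
u(\omega r)=a_{-\omega}\,\overline{\theta_\omega(r,k)}
+b_\omega\,\theta_\omega(r,k),\qquad \omega=\pm,\quad r\ge0 .
\end{equation}

\begin{lemma}\label{lems}
Every $a\in\C^2$ is the incoming amplitude of exactly one solution, and
$b=s(k)a$ with a unitary matrix $s(k)$ which is continuous in $k>0$.
\end{lemma}

\begin{proof}
The current $J=\im(\bar uu')$ is constant on $\R$, and \eqref{ab} gives
$\omega J=k(|b_\omega|^2-|a_{-\omega}|^2)$. Summing over $\omega$ we
get $|a|=|b|$. So $a=0$ forces $u=0$, and $u\mapsto a$ is a bijection
of the two-dimensional space of solutions onto $\C^2$. Finally, $a$ and
$b$ are obtained from $(u(0),u'(0))$ by taking Wronskians at $r=0$, and
thus through matrices which are continuous in $k$.
\end{proof}

The entries of $s(k)$ are the usual transmission and reflection
coefficients. We set $\Sigma:=\F_0^*\,s\,\F_0$. This operator is
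unitary and commutes with $H_0$; it will turn out to be $S$.

\section{The formula for the wave operators}

Let $\chi_\pm$ be the characteristic function of $\R_\pm$, and put
\[
\T:=\chi_+(X)\chi_+(D)+\chi_-(X)\chi_-(D)
=\tfrac12\big(1+\sgn(X)\sgn(D)\big).
\]
If $g=\F_0f$ is integrable, Fourier inversion gives
\begin{equation}\label{T}
\begin{split}
[\T f](\omega r)&=\tfrac1{\sqrt{2\pi}}\int_0^\infty
e^{ikr}g_\omega(k)\,\d k,\\
[(1-\T)f](\omega r)&=\tfrac1{\sqrt{2\pi}}\int_0^\infty
e^{-ikr}g_{-\omega}(k)\,\d k .
\end{split}
\end{equation}

Now take $f\in\D$ and $g=\F_0f$. Let $u_k$ be the solution with energy
$k^2$ and incoming amplitude $g(k)$, and define
\begin{equation}\label{W}
Wf:=\tfrac1{\sqrt{2\pi}}\int_0^\infty u_k\,\d k .
\end{equation}
Inserting $\theta_\omega=e^{ikr}+p_\omega$ in \eqref{ab} and comparing
with \eqref{T}, we find
\begin{equation}\label{split}
W=(1-\T)+\T\Sigma+K
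\end{equation}
on $\D$, where
\begin{equation}\label{K}
[Kf](\omega r):=\tfrac1{\sqrt{2\pi}}\int_0^\infty
\Big(\overline{p_\omega(r,k)}\,g_{-\omega}(k)
+p_\omega(r,k)\,[s(k)g(k)]_\omega\Big)\d k .
\end{equation}
It remains to estimate $K$, to compute $\T$, and to recognize $W$ and
$\Sigma$.

\subsection{The remainder $K$}

\begin{proposition}\label{propHS}
The functions $p_\pm$ belong to $L^2(\R_+\times\R_+)$, and $K$ extends
to a Hilbert--Schmidt operator satisfying \eqref{bound}.
\end{proposition}

\begin{proof}
For every $y>0$,
\[
\int_0^y\!\int_0^\infty\frac{\sin^2k(y-r)}{k^2}\,\d k\,\d r
=\int_0^y\frac\pi2\,(y-r)\,\d r=\frac{\pi y^2}{4}.
\]
So \eqref{volterra}, \eqref{sup} and Minkowski's integral inequality
yield
\[
\|p_\omega\|_{L^2(\R_+\times\R_+)}\le
\frac{\sqrt\pi}{2}\,e^\gamma\int_0^\infty y\,|V(\omega y)|\,\d y .
\]
As $s(k)$ is unitary, each of the two terms in \eqref{K} defines an
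operator of Hilbert--Schmidt norm
$(2\pi)^{-1/2}(\|p_+\|^2+\|p_-\|^2)^{1/2}\le\frac12\gamma e^\gamma$.
\end{proof}

In particular $W$ extends to a bounded operator, and \eqref{split}
holds on $\H$.

\subsection{The operator $\T$}

An operator which commutes with dilations and with parity can be
computed from its action on one even and one odd function.

\begin{lemma}\label{lemR}
One has $\sgn(X)\sgn(D)=-R(A)$, that is,
$\T=\frac12\big(1-R(A)\big)$.
\end{lemma}

\begin{proof}
Identify an even or odd function with its restriction to $\R_+$. On
each of the two subspaces, the Mellin transform
$\tilde f(\alpha)=\int_0^\infty x^{-1/2-i\alpha}f(x)\,\d x$ is a
multiple of a unitary map onto $L^2(\R)$ and turns $A$ into
multiplication by $\alpha$. The operator $M=\sgn(X)\sgn(D)$ commutes
with dilations and with parity. It therefore becomes multiplication by
a function $m_e(\alpha)$ on the even subspace and by a function
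$m_o(\alpha)$ on the odd one.

Let $f_e(x)=(1+x^2)^{-1}$ and $f_o(x)=x(1+x^2)^{-1}$. Since
\[
f_e(x)\pm if_o(x)=\int_0^\infty e^{\pm ikx}e^{-k}\,\d k ,
\]
we have $\sgn(D)(f_e\pm if_o)=\pm(f_e\pm if_o)$. Hence $Mf_e=if_o$ and
$Mf_o=-if_e$ on $\R_+$. Euler's integral
\[
\int_0^\infty\frac{x^{z-1}}{1+x^2}\,\d x=\frac{\pi}{2\sin(\pi z/2)},
\qquad 0<\mathop{\rm Re}z<2,
\]
evaluated at $z=\frac12-i\alpha$ and at $z=\frac32-i\alpha$, now gives
\[
m_e(\alpha)=i\,\frac{\tilde f_o(\alpha)}{\tilde f_e(\alpha)}
=i\tan\Big(\frac\pi4-\frac{i\pi\alpha}2\Big)
=\tanh(\pi\alpha)+\frac{i}{\cosh(\pi\alpha)}
\]
and $m_o=-i\tilde f_e/\tilde f_o=1/m_e=\overline{m_e}$. Compare with
\eqref{R}.
\end{proof}

\begin{lemma}\label{lemt}
In the strong topology, $\T e^{-itH_0}\to0$ as $t\to-\infty$, and
$(1-\T)e^{-itH_0}\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
By density it suffices to apply these operators to $f\in\D$. By
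\eqref{T}, one obtains in both cases integrals of a fixed function in
$C_c^\infty\big((0,\infty)\big)$ against $e^{\pm i(kr+|t|k^2)}$. On the
support of this function the derivative $r+2|t|k$ of the phase is at
least $c(r+|t|)$ with $c>0$. One integration by parts bounds the
integrals by $C(r+|t|)^{-1}$, and their norm in $L^2(\R_+,\d r)$ is
$O(|t|^{-1/2})$.
\end{proof}

\subsection{Identification of $W$ and $\Sigma$}

\begin{theorem}\label{thmformula}
Let $V\in L^1_1(\R)$ be real. Then $\Omega_\pm$ exist, $S=\Sigma$, and
\eqref{formula} holds with a Hilbert--Schmidt operator $K$ satisfying
\eqref{bound}. Furthermore,
\begin{equation}\label{plus}
\Omega_+=1+\tfrac12\big(1+R(A)\big)(S^*-1)+KS^* .
\end{equation}
\end{theorem}

\begin{proof}
Let $f\in\D$ and $u=Wf\in\H$. By \eqref{sup} and \eqref{ab} the
integrand in \eqref{W} is bounded, and it has compact support in $k$.
So $u$ is bounded, and Fubini's theorem gives $-u''+Vu=WH_0f$ in the
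sense of distributions. Then $u''\in L^1+L^2\subset\H^{-1}$, whence
$u\in\H^1$. Thus $Wf$ is in the domain of $H$ and $HWf=WH_0f$. It
follows that $e^{itH}We^{-itH_0}f$ has zero derivative in $t$, and so
\[
W=e^{itH}We^{-itH_0}\qquad\text{for all }t\in\R .
\]
Combining this with \eqref{split}, and using that $\Sigma$ commutes
with $H_0$, we get
\begin{align*}
W-e^{itH}e^{-itH_0}
&=e^{itH}\big[\T e^{-itH_0}(\Sigma-1)+Ke^{-itH_0}\big],\\
W-e^{itH}e^{-itH_0}\Sigma
&=e^{itH}\big[(1-\T)e^{-itH_0}(1-\Sigma)+Ke^{-itH_0}\big].
\end{align*}
As $|t|\to\infty$ the operators $e^{-itH_0}$ tend weakly to $0$. Since
$K$ is compact, $Ke^{-itH_0}$ tends strongly to $0$. By Lemma
\ref{lemt}, the first line therefore tends strongly to $0$ as
$t\to-\infty$, and the second as $t\to+\infty$. In other words
$\Omega_-=W$ and $\Omega_+=W\Sigma^*$. Being a strong limit of unitary
operators, $W$ is an isometry, so $S=\Sigma W^*W=\Sigma$. Formulas
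\eqref{formula} and \eqref{plus} now follow from \eqref{split} and
Lemma \ref{lemR}.
\end{proof}

\section{The index theorem}\label{secindex}

In the representation given by $\F_0$, both $H_0$ and $A$ act in the
same way on the two components, and $P_e-P_o$ is the constant matrix
which exchanges them. Matrix valued functions of $A$ and of $H_0$ are
understood in this representation. (The even and odd components used in
\cite{KR} differ from ours by a constant change of basis, which affects
nothing below.) After the unitary substitution
$g\mapsto e^{\beta/2}g(e^\beta)$, the Hilbert space is $L^2(\R;\C^2)$
and
\begin{equation}\label{beta}
\tfrac12\ln H_0=\beta,\qquad A=i\partial_\beta .
\end{equation}

Let $\E$ be the $C^*$-algebra generated by the operators
$\varphi(A)\psi(H_0)$, where $\varphi$ and $\psi$ are continuous
$M_2(\C)$-valued functions on $[-\infty,+\infty]$ and on $[0,+\infty]$,
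respectively. Let $\partial\square$ be the boundary of the square
$[0,+\infty]\times[-\infty,+\infty]$, with coordinates
$(\lambda,\alpha)$. We orient it as in \cite{KR}: $\alpha$ increases
along the side $\lambda=0$, and then $\lambda$ increases along the side
$\alpha=+\infty$. For a continuous map
$\Gamma:\partial\square\to GL_2(\C)$, let $w(\Gamma)$ be the winding
number of $\det\Gamma$.

We quote two known facts, both of which are also quoted in \cite{KR}.
The first one defines the symbol map $q$.

\begin{itemize}
\item[(a)] The algebra $\E$ contains the compact operators $\K(\H)$,
and there is a surjective $*$-homomorphism
$q:\E\to C\big(\partial\square,M_2(\C)\big)$, with kernel $\K(\H)$,
which maps $\varphi(A)\psi(H_0)$ to
$(\lambda,\alpha)\mapsto\varphi(\alpha)\psi(\lambda)$. In view of
\eqref{beta}, this is the description in \cite[Sec.~3.5]{GI} of the
algebra generated by such functions of position and momentum.
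\item[(b)] For real $V\in L^1_1(\R)$, the matrix $s(k)$ of transmission
and reflection coefficients has limits as $k\to\infty$ and as
$k\downarrow0$ \cite{DT,Kl,AK}.
\end{itemize}

The next statement is \cite[Prop.~7]{KR}. We prove it by the usual
homotopy argument for index theorems of Gohberg--Krein type, tested on
an operator familiar from supersymmetric quantum mechanics.

\begin{proposition}\label{propindex}
If $F\in\E$ and $q(F)$ is invertible, then $F$ is a Fredholm operator
and $\ind(F)=w\big(q(F)\big)$.
\end{proposition}

\begin{proof}
By (a), $F$ is invertible modulo $\K(\H)$, hence Fredholm, and its
index depends only on $q(F)$. Thus the index and $w$ are two homotopy
invariant homomorphisms from the group of loops
$\partial\square\to GL_2(\C)$ to $\mathbb Z$. Because $SL_2(\C)$ is
simply connected, loops with the same value of $w$ are homotopic. It is
therefore enough to find one operator for which both numbers equal $1$.

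In the representation \eqref{beta} take
$\left(\begin{smallmatrix}F_1&0\\0&1\end{smallmatrix}\right)\in\E$,
where
\[
F_1=1+(\tanh\beta-1)(1-iA)^{-1}
=(\partial_\beta+\tanh\beta)(\partial_\beta+1)^{-1}.
\]
The symbol of $F_1$ is $(\alpha-i)/(\alpha+i)$ on the side $\lambda=0$
and is $1$ on the other three sides, so $w=1$. The factor
$(\partial_\beta+1)^{-1}$ is an isomorphism from $L^2(\R)$ onto $\H^1$,
and the kernel of $\partial_\beta+\tanh\beta$ is spanned by
$1/\cosh\beta$. A vector $h\in L^2(\R)$ orthogonal to the range solves
$h'=h\tanh\beta$; it is a multiple of $\cosh\beta$, and so vanishes.
Hence the index is $1$.
\end{proof}

\begin{theorem}\label{thmlev}
Let $V\in L^1_1(\R)$ be real. Then $\Omega_\pm\in\E$, the projection
$P_p$ has finite rank, $\Omega_\pm\Omega_\pm^*=1-P_p$, and \eqref{lev}
holds.
\end{theorem}

\begin{proof}
Let $\Omega$ be one of $\Omega_\pm$. By Lemma \ref{lems} and (b), the
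function $\lambda\mapsto s(\sqrt\lambda)$ is continuous on
$[0,+\infty]$. Theorem \ref{thmformula} and (a) then show that
$\Omega\in\E$. From $\Omega^*\Omega=1$ we get
$q(\Omega)^*q(\Omega)=1$. The values of $q(\Omega)$ are square
matrices, so $q(\Omega)$ is unitary. Consequently the projection
$1-\Omega\Omega^*$ is compact, and thus of finite rank.

Since $e^{-itH}\Omega=\Omega e^{-itH_0}$, the range of $\Omega$ reduces
$H$. On this range $H$ is unitarily equivalent to $H_0$ and has no
eigenvector. The orthogonal complement is finite-dimensional, and so is
spanned by eigenvectors. Therefore $1-\Omega\Omega^*=P_p$, and
Proposition \ref{propindex} gives
$w\big(q(\Omega)\big)=\ind(\Omega)=-\Tr(P_p)$.
\end{proof}

\begin{remark}
Theorem \ref{thmlev} fails in $L^1_\rho(\R)$ for every $\rho<1$. Indeed
$V(x)=-(1+|x|)^{-2}$ lies in all these spaces, and $H$ has infinitely
many negative eigenvalues because the zero energy solutions
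$(1+x)^{(1\pm i\sqrt3)/2}$ oscillate on $\R_+$.
\end{remark}

\begin{remark}
The condition $\rho>5/2$ enters the results on restricted norm
convergence of \cite[Sec.~5]{KR} only through \eqref{formula} and the
relation $\Omega_-\in\E$. They hence extend to $V\in L^1_1(\R)$.
\end{remark}

\end{document}
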